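# A short proof of asymptotic stability of standing waves of the discrete Schrödinger equation in $\mathbb Z$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuccagna and Tarulli proved that the small standing waves of the septic discrete Schrödinger equation with a generic potential $q\in\ell^{1,1}$ are asymptotically stable in $\ell^2$. We give a short proof under the same hypotheses, which uses no dispersive estimate for $H=-\Delta+q$. A pointwise bound on the Green function of $H$ is enough to transfer the Strichartz estimate and scattering from the Laplacian with one bond removed. The limiting frequency is then determined by conservation of mass.

## §1 Introduction

Let $(\Delta u)(n)=u(n+1)+u(n-1)-2u(n)$ and let $q$ be a real sequence on $\mathbb Z$. On $\ell^2=\ell^2(\mathbb Z)$ consider
$$H=-\Delta+q .$$
Write $\langle n\rangle=\sqrt{1+n^2}$ and $\|u\|_{\ell^{p,\sigma}}=\|\langle n\rangle^\sigma u\|_{\ell^p}$. The hypotheses throughout are those of Cuccagna and Tarulli [CT]:

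**(H1)** $q\in\ell^{1,1}$.

**(H2)** $H$ is generic: for $\lambda=0$ and for $\lambda=4$, the two Jost solutions of $Hf=\lambda f$ (see §5) are linearly independent.

**(H3)** Outside $[0,4]$, the operator $H$ has exactly one eigenvalue, $-E_0$.

The eigenvalue is simple, because the Wronskian of two $\ell^2$ eigenfunctions is constant and tends to zero. Let $\varphi_0$ be a real normalized eigenfunction, and let $P_c$ be the orthogonal projection onto $\varphi_0^\perp$. By Weyl's theorem and (H3), the spectrum of $H$ on $\varphi_0^\perp$ is $[0,4]$.

We study the equation
$$i\partial_tu=Hu-N(u),\qquad N(u)=|u|^6u. \tag{1.1}$$
Its small standing waves come from the following lemma, proved in Appendix A.

**Lemma 1.1.** *We have $\varphi_0\in\ell^{2,3}$. For real $s$ near $0$, the system*
$$(H+\Omega)\psi=s\psi^7,\qquad \langle\psi,\varphi_0\rangle=1$$
*has a unique real solution $(\psi(s),\Omega(s))\in\ell^{2,3}\times\mathbb R$ near $(\varphi_0,E_0)$. It is smooth in $s$, with $\psi(0)=\varphi_0$, $\Omega(0)=E_0$ and $\Omega'(0)=\|\varphi_0\|_{\ell^8}^8$.*

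For small $z\in\mathbb C$ and small $a>0$, put
$$Q(z)=z\,\psi(|z|^6),\qquad\qquad \phi_\omega=Q(a)\quad\text{where }\ \omega=\Omega(a^6).$$
This defines $\phi_\omega$ for $\omega>E_0$ close to $E_0$, and $e^{i\omega t}\phi_\omega$ solves (1.1). By uniqueness, it is the family considered in [CT]. Our purpose is to prove the main theorem of that paper.

**Theorem 1.2.** *Assume (H1)–(H3) and let $\eta>0$ be small enough. For each $\omega_0\in(E_0,E_0+\eta)$ there is $\epsilon_0>0$ with the following property. Let $u$ solve (1.1) with $u(0)=u_0$, where $\|u_0-\phi_{\omega_0}\|_{\ell^2}<\epsilon<\epsilon_0$. Then there are $\omega_+\in(E_0,E_0+\eta)$, $\Theta\in C^1(\mathbb R)$ and $u_+\in\ell^2$ such that*
$$|\omega_+-\omega_0|+\|u_+\|_{\ell^2}\le C\epsilon,\qquad
\lim_{t\to+\infty}\|u(t)-e^{i\Theta(t)}\phi_{\omega_+}-e^{it\Delta}u_+\|_{\ell^2}=0 .$$
*The constant $C$ depends only on $q$.*

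In [CT] the constant may also depend on $\omega_0$.

Results of this type go back to Soffer and Weinstein [SW]. The proof in [CT] follows Gustafson, Nakanishi and Tsai [GNT] and Mizumachi [M]. Kevrekidis, Pelinovsky and Stefanov [KPS] independently obtained a similar result for more rapidly decaying $q$.

Both [CT] and [KPS] rest on the estimate $\|e^{-itH}P_c\|_{\ell^1\to\ell^\infty}\le C\langle t\rangle^{-1/3}$. Under (H1), its proof in [CT] requires summability of the Fourier coefficients of the Jost functions, the scattering relations and Wiener's lemma. The later treatment by Egorova, Kopylova and Teschl [EKT] also works in the Wiener algebra. The stability proof in [CT] further uses the limiting absorption principle, modulation equations and trace class scattering theory.

We use none of these tools. In their place stands one linear theorem. Set
$$w(n)=|q(n)|+\langle n\rangle^{-3},\qquad \|f\|_Y=\|w^{1/2}f\|_{\ell^2},\qquad \|f\|_{Y^*}=\|w^{-1/2}f\|_{\ell^2}.$$
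The corresponding Hilbert spaces satisfy $\ell^{2,3}\subset Y^*\subset\ell^2\subset Y$, and (H1) says exactly that
$$\sum_n\langle n\rangle\,w(n)<\infty. \tag{1.2}$$
We write $L^p_TX$ for $L^p((0,T),X)$.

**Theorem 1.3.** *Assume (H1)–(H3). Let $v\in C^1([0,\infty),\ell^2)$ satisfy*
$$i\partial_tv=Hv+F+G,\qquad v(t)\perp\varphi_0\ \text{ for all }t,$$
*with $F\in C([0,\infty),Y^*)$ and $G\in C([0,\infty),\ell^2)$. Then for $0<T\le\infty$*
$$\|v\|_{L^\infty_T\ell^2}+\|v\|_{L^6_T\ell^\infty}+\|v\|_{L^2_TY}\le C\big(\|v(0)\|_{\ell^2}+\|F\|_{L^2_TY^*}+\|G\|_{L^1_T\ell^2}\big). \tag{1.3}$$
*If the right side is finite for $T=\infty$, there is $v_+\in\ell^2$ with $\|v(t)-e^{it\Delta}v_+\|_{\ell^2}\to0$ as $t\to+\infty$.*

Rodnianski and Schlag [RS] showed how to transfer Strichartz estimates from one operator to another when both satisfy Kato's smoothing estimate [K]. One cannot start from $-\Delta$ here, since its resonances at $0$ and $4$ destroy that estimate. We start instead from the operator $H_0$ obtained by removing the bond between the sites $0$ and $1$. It is a sum of two Dirichlet Laplacians, so its flow is explicit and it has no resonances. The weight $w$ is chosen so that $H-H_0$ maps $Y$ into $Y^*$ with no decay beyond (H1).

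The closest earlier arguments are the following.

- Maeda and Yoneda [MY] proved Strichartz and smoothing estimates for the discrete Dirichlet Laplacian by odd reflection; see also Bambusi [B]. In [MY] this operator is the leading part of the linearization at a large soliton, and the other terms are small. Here $H-H_0$ is not small.
- The coordinates of §2, and the use of mass conservation to make the amplitude converge, appear in work of Cuccagna and Maeda on the continuous equation [CM].
- The estimate for Jost solutions in §5 is classical, see Deift and Trubowitz [DT]. The use of Kato smoothing in this problem is due to [CT].

What we add is the comparison of $H$ with $H_0$ in the space $Y$, which removes the dispersive theory of $H$ from the proof. Apart from textbook facts, everything is proved below. We do not reprove the dispersive estimate of [CT], or their $L^1$ bounds for the derivatives of the modulation parameters, since Theorem 1.2 does not require them.

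As for notation, $\|\cdot\|$ is the $\ell^2$ norm, $\langle f,g\rangle=\sum f(n)\overline{g(n)}$, and $n^\pm=\max(\pm n,0)$. Constants $C$ depend only on $q$.

## §2 Coordinates and set up

The right side of (1.1) is Lipschitz on bounded subsets of $\ell^2$, and $\frac{d}{dt}\|u\|^2=2\operatorname{Im}\langle Hu-N(u),u\rangle=0$. So each $u_0\in\ell^2$ gives a unique solution $u\in C^1(\mathbb R,\ell^2)$, and $\|u(t)\|=\|u_0\|$.

Suppose $\|u_0\|\le\delta$ with $\delta$ small, and define for all $t$
$$z(t)=\langle u(t),\varphi_0\rangle,\qquad r(t)=u(t)-Q(z(t)).$$
Then $r(t)\perp\varphi_0$, $|z(t)|\le\delta$ and $\|r(t)\|\le C\delta$.

**Lemma 2.1.** *There is $F\in C(\mathbb R,Y^*)$ such that*
$$i\partial_tr=Hr+F-N(r),\qquad \|F(t)\|_{Y^*}\le C\delta^6\|r(t)\|_Y. \tag{2.1}$$

*Proof.* Write $Q=Q(z)$, $\Omega=\Omega(|z|^6)$ and $R=N(Q+r)-N(Q)$. Lemma 1.1 gives $HQ-N(Q)=-\Omega Q$, so
$$i\partial_tu=Hr-\Omega Q-R .$$
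Pairing with $\varphi_0$ gives $\dot z=i\Omega z+i\langle R,\varphi_0\rangle$.

Let $DQ$ be the real differential of the smooth map $z\mapsto Q(z)\in\ell^{2,3}$. From $Q(e^{i\theta}z)=e^{i\theta}Q(z)$ we get $DQ(z)[iz]=iQ$. Hence
$$i\partial_t\big(Q(z)\big)=-\Omega Q+iDQ(z)\big[i\langle R,\varphi_0\rangle\big].$$
Subtracting the two displays gives the equation in (2.1), with
$$F=-\big(R-N(r)\big)-iDQ(z)\big[i\langle R,\varphi_0\rangle\big].$$

Since $N(u)=u^4\bar u^3$, the difference $R-N(r)$ is a sum of monomials of degree seven. Each contains a factor $Q$ or $\bar Q$ and a factor $r$ or $\bar r$. In particular $F$ is continuous with values in $\ell^{2,3}\subset Y^*$. Also $|Q|\le C\delta\langle n\rangle^{-3}\le C\delta w$ and $|r|\le C\delta$. Therefore, pointwise,
$$|R-N(r)|\le C\delta^6w|r|,\qquad |R|\le C\delta^6|r| .$$
The bound on $F$ follows from $\|wr\|_{Y^*}=\|r\|_Y$ and $|\langle R,\varphi_0\rangle|\le\|R\|_Y\|\varphi_0\|_{Y^*}$. ∎

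## §3 Spacetime estimates for $H$

The only spectral estimate we need for $H$ is the following one, proved in §5. Note that $P_c$ is bounded on $Y$ and on $Y^*$, because $\varphi_0\in Y^*$.

**Lemma 3.1.** *For all $\lambda\in\mathbb C\setminus\mathbb R$ we have $\|(H-\lambda)^{-1}P_c\|_{Y^*\to Y}\le C$.*

As in [K], this implies
$$\Big\|\int_0^te^{-i(t-s)H}P_cF(s)\,ds\Big\|_{L^2_TY}\le C\|F\|_{L^2_TY^*}. \tag{3.1}$$
Indeed, take $T<\infty$, extend $F$ by zero, and call the integral $y(t)$. For $\operatorname{Im}\lambda=\kappa>0$,
$$\int_0^\infty e^{i\lambda t}y(t)\,dt=-i(H-\lambda)^{-1}P_c\int_0^\infty e^{i\lambda s}F(s)\,ds .$$
Plancherel's theorem bounds $\|e^{-\kappa t}y\|_{L^2_\infty Y}$ by $C\|F\|_{L^2_TY^*}$, and we let $\kappa\to0$.

Now define
$$H_0=-\Delta+K,\qquad Kf=f(1)\,\mathbf 1_{\{0\}}+f(0)\,\mathbf 1_{\{1\}} .$$
This is the direct sum of the Dirichlet Laplacians on $\{n\ge1\}$ and $\{n\le0\}$. The reflection $n\mapsto1-n$ exchanges the two summands. Since $|q|\le w$ and $K$ involves only two sites,
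$$V:=H-H_0=q-K\quad\text{is bounded from $Y$ to $Y^*$.} \tag{3.2}$$

**Lemma 3.2.** *For $f\in\ell^2$,*
$$\|e^{-itH_0}f\|_{L^6(\mathbb R,\ell^\infty)}+\|e^{-itH_0}f\|_{L^2(\mathbb R,Y)}\le C\|f\| . \tag{3.3}$$
*Moreover, $e^{-it\Delta}e^{-itH_0}f$ converges in $\ell^2$ as $t\to+\infty$.*

*Proof.* We treat $f$ supported in $\{n\ge1\}$; the other half-line is its reflection. On $\{n\ge1\}$, the sequence $e^{-itH_0}f$ coincides with $e^{it\Delta}$ applied to the odd extension of $f$. So the first bound in (3.3) reduces to the free estimate $\|e^{it\Delta}f\|_{L^6\ell^\infty}\le C\|f\|$, compare [SK].

We recall its proof. The kernel of $e^{it\Delta}$ is
$$\frac1{2\pi}\int_{-\pi}^{\pi}e^{i(n-k)\theta-it(2-2\cos\theta)}\,d\theta .$$
At each $\theta$, the second or the third derivative of the phase has modulus at least $|t|$. Van der Corput's lemma [S, Ch. VIII] therefore bounds the kernel by $C|t|^{-1/3}$. By the Hardy–Littlewood–Sobolev inequality, convolution with $|t|^{-1/3}$ maps $L^{6/5}(\mathbb R)$ to $L^6(\mathbb R)$. The $TT^*$ argument gives the estimate.

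Next, let $g\in L^2(0,\pi)$ be the sine transform of $f$, so that $\|g\|_{L^2}=\|f\|$ and
$$(e^{-itH_0}f)(n)=\sqrt{\tfrac2\pi}\int_0^\pi e^{-it(2-2\cos\theta)}\sin(n\theta)\,g(\theta)\,d\theta,\qquad n\ge1 .$$
Change variables to $\lambda=2-2\cos\theta$. Plancherel's theorem and $|\sin n\theta|\le n\sin\theta$ give
$$\int_{\mathbb R}|(e^{-itH_0}f)(n)|^2dt=2\int_0^\pi\frac{\sin^2n\theta}{\sin\theta}\,|g(\theta)|^2d\theta\le2n\|f\|^2 .$$
On the other half-line $n$ is replaced by $1-n$. Summing against $w(n)$ and using (1.2) gives the second bound in (3.3).

For the last claim we use Cook's method. By density we may assume $g\in C_c^\infty(0,\pi)$. Then
$$\big\|\partial_t\big(e^{-it\Delta}e^{-itH_0}f\big)\big\|=\|Ke^{-itH_0}f\|=|(e^{-itH_0}f)(1)| .$$
This is the modulus of the Fourier transform of a $C_c^\infty$ function of $\lambda$, so it is integrable in $t$. ∎

The dual of the second bound in (3.3) is
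$$\Big\|\int_Ie^{isH_0}F(s)\,ds\Big\|\le C\|F\|_{L^2(I,Y^*)}\qquad\text{for every interval }I. \tag{3.4}$$

**Lemma 3.3.** *Let $\Gamma F(t)=\int_0^te^{-i(t-s)H_0}F(s)\,ds$. Then*
$$\|\Gamma F\|_{L^\infty_T\ell^2}+\|\Gamma F\|_{L^6_T\ell^\infty}\le C\|F\|_{L^2_TY^*}.$$

*Proof.* The first term is bounded by (3.4). For the second we use the bisection idea of Christ and Kiselev [CK]. Fix $T<\infty$ and let $M$ be the norm of $\Gamma:L^2_TY^*\to L^6_T\ell^\infty$. It is finite because $Y^*\subset\ell^2\subset\ell^\infty$.

Given $F$ of norm $1$, choose $\tau$ so that $F_1=\mathbf 1_{t<\tau}F$ and $F_2=\mathbf 1_{t\ge\tau}F$ both have norm $2^{-1/2}$. Then
$$\Gamma F=\mathbf 1_{t<\tau}\Gamma F_1+\mathbf 1_{t\ge\tau}\Gamma F_2+\mathbf 1_{t\ge\tau}\,e^{-itH_0}\int_0^\tau e^{isH_0}F(s)\,ds .$$
The first two terms have disjoint supports in time, and the third is bounded by (3.3) and (3.4). Hence $M\le2^{1/6}\,2^{-1/2}M+C$, which bounds $M$ independently of $T$. ∎

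*Proof of Theorem 1.3.* It suffices to prove (1.3) for $T<\infty$. Let $\mathcal N$ be the sum in parentheses there. Write $v=v_0+v_1$, where
$$i\partial_tv_0=H_0v_0+G,\qquad v_0(0)=v(0).$$
By Duhamel's formula, Minkowski's inequality and (3.3), all three norms of $v_0$ in (1.3) are at most $C\mathcal N$.

The remainder has $v_1(0)=0$, and its equation can be written in two ways:
$$i\partial_tv_1\;=\;Hv_1+(Vv_0+F)\;=\;H_0v_1+(Vv+F).$$
The first form, with (3.1) and (3.2), gives $\|P_cv_1\|_{L^2_TY}\le C\mathcal N$. Since $v=P_cv=P_cv_0+P_cv_1$, it follows that
$$\|v\|_{L^2_TY}\le C\mathcal N,\qquad\text{and hence}\qquad\|Vv+F\|_{L^2_TY^*}\le C\mathcal N .$$
The second form and Lemma 3.3 now bound $v_1$ in $L^\infty_T\ell^2$ and $L^6_T\ell^\infty$ by $C\mathcal N$. This proves (1.3).

Suppose that $\mathcal N$ is finite for $T=\infty$. By (3.4),
$$e^{itH_0}v(t)=v(0)-i\int_0^te^{isH_0}(Vv+F+G)(s)\,ds$$
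converges to some $f\in\ell^2$. By Lemma 3.2 we may take $v_+=\lim_{t\to+\infty}e^{-it\Delta}e^{-itH_0}f$. ∎

## §4 Proof of Theorem 1.2

We first describe all small solutions, in the coordinates of §2. Put
$$\mu(a)=\|Q(a)\|=a\|\psi(a^6)\|\ge a,\qquad a\ge0 .$$
Since $\mu'(0)=1$, we may assume that $\delta$ is so small that $\mu'\ge1/2$ on $[0,\delta]$.

**Theorem 4.1.** *There is $\delta>0$ such that, if $\|u_0\|\le\delta$, then*
$$\|r\|_{L^\infty_\infty\ell^2}+\|r\|_{L^6_\infty\ell^\infty}+\|r\|_{L^2_\infty Y}\le C\|r(0)\|. \tag{4.1}$$
*Moreover, there are $u_+\in\ell^2$ and $a_+\ge0$ such that, as $t\to+\infty$,*
$$\|r(t)-e^{it\Delta}u_+\|\to0,\qquad|z(t)|\to a_+ .$$

*Proof.* The function $x(T)=\|r\|_{L^6_T\ell^\infty}+\|r\|_{L^2_TY}$ is continuous, and $x(0)=0$. We have
$$\|N(r)\|\le\|r\|\,\|r\|_{\ell^\infty}^6\le C\delta\|r\|_{\ell^\infty}^6 .$$
So Theorem 1.3, applied to (2.1) with $G=-N(r)$, gives
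$$\|r\|_{L^\infty_T\ell^2}+x(T)\le C_1\big(\|r(0)\|+\delta^6x(T)+\delta\,x(T)^6\big).$$
Recall that $\|r(0)\|\le C\delta$. If $\delta$ is small, then as long as $x(T)\le1$ we can absorb the last two terms and obtain
$$\|r\|_{L^\infty_T\ell^2}+x(T)\le2C_1\|r(0)\|<1 .$$
Thus $x$ never reaches $1$, and (4.1) follows. The last part of Theorem 1.3 now provides $u_+$. In particular, $\|r(t)\|\to\|u_+\|$.

By (2.1), $\partial_tr$ is bounded in $\ell^2\subset Y$. So $t\mapsto\|r(t)\|_Y$ is Lipschitz and square integrable, and therefore tends to zero. Consequently $|\langle Q(z),r\rangle|\le C\|r\|_Y\to0$. Conservation of mass gives
$$\mu(|z(t)|)^2=\|u_0\|^2-\|r(t)\|^2-2\operatorname{Re}\langle Q(z(t)),r(t)\rangle\;\longrightarrow\;\|u_0\|^2-\|u_+\|^2 .$$
Since $\mu$ is continuous and strictly increasing on $[0,\delta]$, the amplitude $|z(t)|$ converges. ∎

*Proof of Theorem 1.2.* Write $E_0+\eta=\Omega(a_*^6)$ and $\omega_0=\Omega(a_0^6)$, with $0<a_0<a_*$. Take $\eta$ so small that $\mu(a_*)\le\delta/2$, and take $\epsilon_0\le\delta/2$. Then $\|u_0\|\le\delta$, so Theorem 4.1 applies.

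We have $|z(0)-a_0|=|\langle u_0-Q(a_0),\varphi_0\rangle|<\epsilon$. As $Q$ is Lipschitz, this gives $\|r(0)\|\le C\epsilon$. By (4.1), $\|r(t)\|\le C\epsilon$ for $t\ge0$, and so $\|u_+\|\le C\epsilon$. Using $\|u(t)\|=\|u_0\|$ once more, we find
$$\tfrac12\big||z(t)|-a_0\big|\le\big|\,\|Q(z(t))\|-\|Q(a_0)\|\,\big|\le\|r(t)\|+\|u_0-Q(a_0)\|\le C\epsilon .$$
If $\epsilon_0$ is small in terms of $a_0$ and $a_*-a_0$, then $|z(t)|$ stays in a compact subinterval of $(0,a_*)$ for $t\ge0$. Hence $\omega_+=\Omega(a_+^6)$ lies in $(E_0,E_0+\eta)$, and $|\omega_+-\omega_0|\le C\epsilon$.

Since $z$ is $C^1$ and does not vanish, we can write $z(t)=|z(t)|e^{i\Theta(t)}$ for $t\ge0$, with $\Theta\in C^1$. Extend $\Theta$ to a $C^1$ function on $\mathbb R$. Then
$$u(t)-e^{i\Theta(t)}\phi_{\omega_+}-e^{it\Delta}u_+=e^{i\Theta(t)}\big(Q(|z(t)|)-Q(a_+)\big)+\big(r(t)-e^{it\Delta}u_+\big),$$
and both terms on the right tend to zero in $\ell^2$. ∎

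## §5 The resolvent of $H$

It remains to prove Lemma 3.1. Set $\lambda=2-\zeta-\zeta^{-1}$. This maps $\{0<|\zeta|<1\}$ onto $\mathbb C\setminus[0,4]$ and the unit circle onto $[0,4]$. In the notation of [CT], $\zeta=e^{-i\theta}$.

**Lemma 5.1 (Jost solutions).** *For $0<|\zeta|\le1$ the equation $Hf=\lambda f$ has solutions $f_\pm(n,\zeta)=\zeta^{\pm n}m_\pm(n,\zeta)$, continuous in $\zeta$, such that*
$$\lim_{n\to\pm\infty}m_\pm(n,\zeta)=1,\qquad|m_\pm(n,\zeta)|\le C(1+n^\mp).$$

*Proof.* By reflection it suffices to construct $m=m_+$. We solve
$$m(n)=1+\sum_{k>n}\big(\zeta+\zeta^3+\dots+\zeta^{2(k-n)-1}\big)q(k)\,m(k) \tag{5.1}$$
by iteration. The factor in parentheses has modulus at most $k-n\le(1+n^-)(1+k^+)$, and $(1+k^+)(1+k^-)=1+|k|$. So the $j$-th term of the iteration series is bounded by
$$(1+n^-)\sum_{n<k_1<\dots<k_j}\ \prod_{l=1}^j(1+|k_l|)|q(k_l)|\le(1+n^-)\frac{A(n)^j}{j!},$$
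where $A(n)=\sum_{k>n}(1+|k|)|q(k)|$. By (H1) the series converges absolutely and uniformly in $\zeta$, and $|m(n)-1|\le(1+n^-)(e^{A(n)}-1)$. This gives the continuity, the limit and the bound.

Finally, (5.1) implies $m(n-1)-m(n)=\sum_{k\ge n}\zeta^{2(k-n)+1}q(k)m(k)$. Hence
$$\zeta^{-1}\big(m(n-1)-m(n)\big)-\zeta\big(m(n)-m(n+1)\big)=q(n)m(n),$$
which is the equation $Hf_+=\lambda f_+$. ∎

*Proof of Lemma 3.1.* The Wronskian $[f,g]=f(n+1)g(n)-f(n)g(n+1)$ of two solutions is independent of $n$. The function $W(\zeta)=[f_+,f_-]$ is continuous, and (H2) says that $W(\pm1)\ne0$.

At any other point of the unit circle $\lambda$ is real, so $\overline{f_\pm}$ are also solutions. Letting $n\to\pm\infty$ gives $[f_\pm,\overline{f_\pm}]=\pm(\zeta-\bar\zeta)\ne0$. A relation $f_+=cf_-$ would force $|c|^2=-1$. Thus $W$ has no zero on the circle, and there is $\rho\in(0,1)$ such that $1/W$ is bounded on $\{\rho\le|\zeta|\le1\}$.

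Let $\lambda$ be nonreal, and suppose first that $\rho\le|\zeta|<1$. Consider the symmetric kernel given by
$$\mathcal G(n,k)=-\frac{f_+(n,\zeta)f_-(k,\zeta)}{W(\zeta)},\qquad n\ge k .$$
We have $\mathcal G(\cdot,k)\in\ell^2$ and $(H-\lambda)\mathcal G(\cdot,k)=\mathbf 1_{\{k\}}$, so $\mathcal G$ is the kernel of $(H-\lambda)^{-1}$. For $n\ge k$, Lemma 5.1 gives
$$|\mathcal G(n,k)|\le C(1+n^-)(1+k^+)\le C\big(1+\min(|n|,|k|)\big)\le C\langle n\rangle^{1/2}\langle k\rangle^{1/2}.$$
The middle inequality is checked in the three cases $k\le n\le0$, $k\le0\le n$ and $0\le k\le n$. By symmetry, the final bound holds for all $n,k$. The Cauchy–Schwarz inequality yields
$$\|(H-\lambda)^{-1}f\|_Y\le C\Big(\sum_n\langle n\rangle w(n)\Big)\|f\|_{Y^*}.$$
We conclude by (1.2) and the boundedness of $P_c$ on $Y^*$.

If instead $|\zeta|<\rho$, then for every real $\theta$
$$|\lambda-(2-2\cos\theta)|=\frac{|\zeta-e^{i\theta}|\,|\zeta-e^{-i\theta}|}{|\zeta|}\ge(1-\rho)^2 .$$
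By the spectral theorem, $(H-\lambda)^{-1}P_c$ has norm at most $(1-\rho)^{-2}$ on $\ell^2$. This suffices, since $Y^*\subset\ell^2\subset Y$. ∎

## Appendix A: proof of Lemma 1.1

We work with real sequences. Fourier series identify $\ell^{2,3}$ with a Sobolev space on the circle, and turn $-\Delta+E_0$ into multiplication by a smooth function without zeros. So $-\Delta+E_0$ is invertible on $\ell^{2,3}$. Multiplication by $q$ is compact there, so $H+E_0$ is Fredholm of index zero on $\ell^{2,3}$.

Its range lies in the proper subspace $Z=\ell^{2,3}\cap\varphi_0^\perp$, so its kernel is nontrivial. But the kernel is contained in $\mathbb R\varphi_0$. Hence $\varphi_0\in\ell^{2,3}$, and $H+E_0$ is an isomorphism of $Z$.

Since $\ell^{2,3}$ is an algebra under pointwise multiplication, the map
$$(s,h,\Omega)\mapsto(H+\Omega)(\varphi_0+h)-s(\varphi_0+h)^7$$
is smooth from $\mathbb R\times Z\times\mathbb R$ to $\ell^{2,3}$. It vanishes at $(0,0,E_0)$. Its differential in $(h,\Omega)$ at that point is the isomorphism $(h,\nu)\mapsto(H+E_0)h+\nu\varphi_0$. The implicit function theorem gives $\psi(s)=\varphi_0+h(s)$ and $\Omega(s)$.

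Pairing the equation with $\varphi_0$ gives $\Omega(s)-E_0=s\langle\psi(s)^7,\varphi_0\rangle$, so $\Omega'(0)=\|\varphi_0\|_{\ell^8}^8$. ∎
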